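\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{result}{Result}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Dr}{D_{\mathrm{rand}}}
\newcommand{\Dl}{D_{\mathrm{lot}}}
\newcommand{\Dd}{D_{\mathrm{det}}}

\title{The Optimal Distortion of Threshold and Knapsack Ballots\\
for Participatory Budgeting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how much welfare is lost when a budget is decided from threshold
approval ballots, on which each voter marks the projects whose utility reaches
an announced level. Benad\`e, Nath, Procaccia and Shah introduced this question
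for $m$ projects and unit-sum utilities, and left a gap in each version of it.
We show that the optimal distortion is $(2+o(1))\ln m$ with a random threshold,
$\Theta(m^{2/3})$ with a fixed threshold and a random outcome, and
$\Theta(m^2)$ with no randomness. The best lower bounds were
$\Omega(\log m/\log\log m)$ for a random threshold and $\Omega(\sqrt m)$ for a
fixed one. We extend all three results to any number of thresholds, and show
that choosing $o(\log m)$ thresholds adaptively does not improve the leading
term. We also close the corresponding gap for knapsack ballots, whose optimal
deterministic distortion is $\Theta(2^m/\sqrt m)$.
\end{abstract}

\section{Introduction}\label{sec:intro}
Cities around the world let their residents decide how part of the public budget
is spent, a process known as participatory budgeting \citep{rey}. Residents are
shown a list of projects with different costs, and their votes determine an
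affordable subset. They cannot be expected to attach a precise number to every
project, so the ballot asks for something simpler. Some information is lost in
this way, and some welfare with it. This raises a basic question for the designer
of an election: how much welfare can a given ballot guarantee, if the votes are
aggregated in the best possible way?

\citet{benade} posed this question for four ballot formats and found that
threshold approval gives by far the best guarantee. They did not determine what
that guarantee is. For a fixed threshold, even the exponent of $m$ was unknown.
In this paper we give matching upper and lower bounds for threshold ballots, and
for deterministic rules on knapsack ballots.

\subsection{Ballots for participatory budgeting}
We begin with the two formats that we study.

\begin{definition}[Threshold ballot]
The organizer announces $k\ge1$ thresholds, the same for all voters. For each
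threshold $t$, each voter reports the projects for which her utility is at
least $t$.
\end{definition}

\begin{definition}[Knapsack ballot, \citealp{goel}]
Each voter reports an affordable set of projects that maximizes her utility.
\end{definition}

A threshold is informative only if it falls in the right place, as the following
example shows.

\begin{example}
There are 60 large projects, each costing the whole budget, and 40 small ones,
each costing a tenth of it. All voters have utility $0.04$ for ten of the small
projects, $0.005$ for the other thirty, and $0.0075$ for each large project. The
best outcome is worth $0.4$. If the threshold exceeds $0.04$, every ballot is
empty. If it is at most $0.005$, every ballot is full. In both cases the ten good
projects are hidden, and funding ten small projects at random yields less than
$0.14$.
\end{example}

This suggests two questions:
\begin{itemize}
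\item Over what range of utilities must the thresholds be spread?
\item How much is gained by randomizing the thresholds, or the outcome?
\end{itemize}

\subsection{Modeling assumptions: utilities, rules and distortion}
We use the model of \citet{benade}. There is a set $P$ of $m\ge2$ projects and a
budget of $1$. Project $a$ has a cost $c(a)\in(0,1]$. A set $S$ is
\emph{feasible} if $c(S)=\sum_{a\in S}c(a)\le1$.

\subsubsection{Utility model}
There are $n$ voters, who fill in their ballots sincerely. Voter $i$ has additive
utilities $v_i(a)\ge0$ with $\sum_{a\in P}v_i(a)=1$. The \emph{welfare} of a set
$S$ is
\[
w(S)=\frac1n\sum_{i}\sum_{a\in S}v_i(a).
\]
We write $S^*$ for a feasible set of maximum welfare, and $\OPT=w(S^*)$. Since
$w(P)=1$ and every project is feasible on its own, $\OPT\ge1/m$.

\subsubsection{Rules and distortion}
A \emph{rule} sees the costs and the number of voters, chooses the thresholds if
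there are any, collects the ballots, and outputs a feasible set $S$.

\begin{definition}[Distortion]
The distortion of a rule for $m$ projects is the supremum of $\OPT/\E[w(S)]$ over
all costs, numbers of voters, utilities, and ballots consistent with those
utilities. The expectation is over all random choices of the rule.
\end{definition}

We consider the infimum of the distortion over three classes of rules with $k$
thresholds:
\begin{itemize}
\item $\Dr(m,k)$, when both the thresholds and the outcome may be random;
\item $\Dl(m,k)$, when the thresholds are fixed and the outcome may be a lottery;
\item $\Dd(m,k)$, when nothing is random.
\end{itemize}

\subsection{Our contributions}
Table~\ref{tab:results} compares our bounds with those of \citet{benade}, who
consider one threshold.

\begin{table}[ht]
\centering
\caption{Optimal distortion with $m$ projects.}\label{tab:results}
\smallskip
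\begin{tabular}{llccc}
\toprule
Ballot & Outcome & Earlier lower & Earlier upper & This paper\\
\midrule
Random threshold & either & $\Omega\!\big(\frac{\log m}{\log\log m}\big)$
  & $O(\log^2m)$ & $(2+o(1))\ln m$\\[3pt]
Fixed threshold & lottery & $\Omega(\sqrt m)$ & $m$ & $\Theta(m^{2/3})$\\[3pt]
Fixed threshold & deterministic & $\Omega(\sqrt m)$ & $O(m^2)$
  & $\Theta(m^2)$\\[3pt]
Knapsack & deterministic & $\Omega(2^m/\sqrt m)$ & $O(m2^m)$
  & $\Theta(2^m/\sqrt m)$\\
\bottomrule
\end{tabular}
\end{table}

\subsubsection{Random thresholds}
Our main result gives the leading constant for every number of thresholds
(Theorem~\ref{thm:rand}). For $h>0$ let
\[
\varphi(h)=\frac{h}{1-e^{-h}}.
\]

\begin{result}
With $k$ random thresholds, the optimal distortion is
$(1+o(1))\,\varphi(2\ln m/k)$. For $k=o(\log m)$ this equals
$(2+o(1))\ln m/k$.
\end{result}

The optimal rule is deterministic once its thresholds have been drawn. For
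$k=o(\log m)$, the lower bound holds even if each threshold may depend on the
ballots cast for the earlier ones (Theorem~\ref{thm:adaptive}).

\subsubsection{Fixed thresholds}
When the thresholds are fixed, the distortion is polynomial for every constant
$k$ (Theorems~\ref{thm:lot} and~\ref{thm:det}).

\begin{result}
With $k$ fixed thresholds, the optimal distortion is $\Theta(m^{2/(k+2)})$ if the
outcome may be a lottery, and $\Theta(m^{2/k})$ otherwise. The hidden constants
do not depend on $k$.
\end{result}

\subsubsection{Knapsack ballots}
Here we remove a factor of $m^{3/2}$ from the upper bound
(Theorem~\ref{thm:knap}).

\begin{result}
The optimal deterministic distortion of knapsack ballots is
$\Theta(2^m/\sqrt m)$. It is attained by completing each ballot to a maximal
feasible set and funding the most frequent one.
\end{result}

\subsection{A discussion of unequal costs}
The number $2$ in the threshold bounds comes from the costs. Suppose that all
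costs are equal and that $K$ projects can be funded. Then $\OPT\ge K/m$, so
utilities far below $1/m$ can be ignored. With unequal costs, almost all utility
may lie on expensive projects, of which only one can be funded. Then $\OPT$ can
be close to $1/m$ while $S^*$ consists of nearly $m$ cheap projects. Utilities
close to $1/m^2$ now matter, so the range of relevant utilities doubles on a
logarithmic scale.

Our lower bounds need only two different costs. They allow the thresholds to
depend on the costs, whereas the thresholds in our upper bounds depend only on
$m$ and $k$.

\subsection{Related Work}
Distortion was introduced by \citet{procaccia} and developed for unit-sum
utilities by \citet{boutilier}. \citet{benade} brought it to participatory
budgeting; see \citet{rey} for a survey of the area. Our upper bounds for
threshold ballots build on two of their ideas: taking thresholds from a geometric
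grid, and funding cheap projects at random. \citet{yuan} use a random threshold
for submodular utilities, and report an improvement on $O(\log^2m)$ in the
additive case. For this reason we do not claim the logarithmic order of our upper
bound as new. What is new in Theorem~\ref{thm:rand} is the lower bound, the
constant, and the dependence on $k$.

Fixed thresholds are better understood when costs play no role. One threshold
gives distortion $O(\sqrt m)$ in single-winner elections \citep{ebadian}.
\citet{matching} prove tight bounds for several thresholds in matching problems.
Closest to Section~\ref{sec:fixed} is the recent work of \citet{multiwinner} on
committee elections, where $k$ thresholds give distortion $O(m^{1/k})$ with a
deterministic outcome and $O(m^{1/(k+1)})$ with a lottery. Our lower bounds show
that neither exponent is achievable once costs differ. Rounding utilities down to
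a geometric grid is common to these works and to the literature on value queries
\citep{amanatidis}, and shifting such a grid at random is a standard device in
approximation algorithms.

\citet{bhaskar} give each voter an independently drawn threshold, and obtain
distortion close to $1$ in large electorates. In our model, as in that of
\citet{benade}, all voters answer the same question.

\section{Random thresholds: Covering every scale of utility}\label{sec:rand}
In this section we determine $\Dr$. We give the rule in
Section~\ref{sec:upper} and the matching lower bound in Section~\ref{sec:lower}.
We then extend the lower bound to thresholds that are chosen in rounds.

\begin{theorem}\label{thm:rand}
As $m\to\infty$, uniformly in $k\ge1$,
\[
\Dr(m,k)=(1+o(1))\,\varphi\!\left(\frac{2\ln m}{k}\right).
\]
\end{theorem}

We use the following elementary properties of $\varphi$, valid for $h>0$ and
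$\lambda\ge1$:
\begin{equation}\label{eq:phi}
h\le\varphi(h)\le1+h,\qquad \varphi(\lambda h)\le\lambda\varphi(h).
\end{equation}

Given a set $T$ of thresholds and a number $v\ge0$, let $\hat v$ be the largest
threshold that is at most $v$, or $0$ if there is none. The ballots reveal every
$\hat v_i(a)$. Let $\hat w$ be the welfare computed from these rounded utilities,
and let $S_T$ be a feasible set that maximizes $\hat w$. Then
\begin{equation}\label{eq:round}
w(S_T)\ge\hat w(S_T)\ge\hat w(S^*).
\end{equation}
Finding $S_T$ is a knapsack problem, which can be solved in polynomial time at
the loss of a factor $1+\varepsilon$ \citep{ibarra}.

\subsection{Upper bound under a shifted grid}\label{sec:upper}
\begin{definition}[Shifted grid rule]
For $m\ge3$, let $\Lambda=2\ln m+\ln\ln m$ and $h=\Lambda/k$.
\begin{itemize}
\item Draw $U$ uniformly from $[0,1)$.
\item Announce the thresholds $T=\{e^{-h(s+U)}:s=0,\dots,k-1\}$.
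\item Output $S_T$.
\end{itemize}
\end{definition}

\begin{proof}[Proof of Theorem~\ref{thm:rand}, upper bound]
We claim that every $v\in[0,1]$ satisfies
\begin{equation}\label{eq:grid}
\E[\hat v]\ge\frac{v-e^{-\Lambda}}{\varphi(h)}.
\end{equation}
This is clear if $v\le e^{-\Lambda}$. Otherwise write $v=e^{-x}$ with
$0\le x<\Lambda$. The interval $[x,x+h)$ contains exactly one point $y$ of
$h(\mathbb Z+U)$, and $y$ is uniformly distributed in it. We have $\hat v=e^{-y}$
if $y<\Lambda$, and $\hat v=0$ otherwise. Hence
\[
\E[\hat v]=\frac1h\int_x^{\min\{x+h,\Lambda\}}e^{-y}\,dy .
\]
This equals $v/\varphi(h)$ if $x+h\le\Lambda$, and $(v-e^{-\Lambda})/h$
otherwise. Since $\varphi(h)\ge h$, both cases give \eqref{eq:grid}.

Now apply \eqref{eq:grid} to every voter and every project of $S^*$. By
\eqref{eq:round} and $\OPT\ge1/m$,
\[
\E[w(S_T)]\ge\frac{\OPT-me^{-\Lambda}}{\varphi(h)}
\ge\Big(1-\frac1{\ln m}\Big)\frac{\OPT}{\varphi(h)} .
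\]
Finally, $\varphi(h)\le\frac{\Lambda}{2\ln m}\,\varphi(2\ln m/k)$ by
\eqref{eq:phi}.
\end{proof}

\subsection{Lower bound under two costs}\label{sec:lower}
Before proving the lower bound, we describe a family of elections that will serve
us three times. It hides a good group of cheap projects among worse groups that
are supported by the same voters.

\begin{definition}[Hidden group election]\label{def:hidden}
Fix an integer $Q$ with $1\le Q\le m/2$, and let
$K=\lfloor m/(2Q)\rfloor\ge m/(4Q)$.
\begin{itemize}
\item There are $Q$ groups of $K$ \emph{cheap} projects, each of cost $1/K$. We
denote these projects by $(g,p)$, with $g\in\{1,\dots,Q\}$ and $p\in\mathbb Z_K$.
The other $d\ge m/2$ projects are \emph{expensive} and cost $1$.
\item A \emph{type} is a pair $(b,y)$, where $b\in\{1,\dots,K\}$,
$y\in\mathbb R_{\ge0}^Q$ and $b\sum_jy_j\le1$. We call the coordinates $j$ of $y$
\emph{roles}. The election is specified by a finite list of types, possibly with
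repetitions, and a permutation $\sigma$ that assigns role $\sigma(g)$ to
group~$g$.
\item Each entry $(b,y)$ of the list contributes $K$ voters, indexed by
$i\in\mathbb Z_K$. Voter $i$ has utility $y_{\sigma(g)}$ for $(g,p)$ if
$p\in\{i+1,\dots,i+b\}$, and $0$ for the other cheap projects. She has utility
$(1-b\sum_jy_j)/d$ for each expensive project.
\end{itemize}
\end{definition}

Let $W_j$ be the average of $by_j$ over the list. Project $(g,p)$ has welfare
$W_{\sigma(g)}/K$. Each group is feasible, so $\OPT\ge\max_jW_j$.

Two roles $j,j'$ are \emph{$T$-equivalent} if
$y_j\ge t\Leftrightarrow y_{j'}\ge t$ for every type in the list and every
$t\in T$. Let $A(T)$ be the largest mean of $W_j$ over a $T$-equivalence class.

\begin{lemma}\label{lem:hide}
Let $\sigma$ be uniformly random. Suppose that a rule uses the thresholds $T$ and
outputs $S$. Then
\[
\E[w(S)]\le\E\big[\max\{A(T),\,2/m\}\big].
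\]
This holds even if each threshold is chosen after seeing the ballots for the
earlier ones.
\end{lemma}

\begin{proof}
Fix the random choices of the rule, and condition on the \emph{transcript}, that
is, on all thresholds and ballots. This determines $T$ and $S$.

Suppose that $\sigma$ produces this transcript, and let $\pi$ be a permutation of
the roles that maps each $T$-equivalence class to itself. Then $\pi\circ\sigma$
gives the same ballots as $\sigma$ at every threshold in $T$. For cheap projects
this is the definition of equivalence. For expensive projects it holds because
their utilities do not depend on $\sigma$. By induction on the thresholds in the
order in which they are chosen, $\pi\circ\sigma$ produces the same transcript.

The conditional distribution of $\sigma$ is therefore invariant under all such
$\pi$. So, given its class, $\sigma(g)$ is uniform in that class, and each cheap
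project has conditional expected welfare at most $A(T)/K$. The set $S$ consists
either of at most $K$ cheap projects or of one expensive project. An expensive
project has welfare at most $1/d\le2/m$.
\end{proof}

We now place the best group at a random scale. Below it we put groups of slowly
decreasing value in rapidly increasing numbers. The rule then gains little more
than the value certified by its nearest threshold.

\begin{proof}[Proof of Theorem~\ref{thm:rand}, lower bound]
Fix $\gamma,\delta\in(0,1)$ and an integer $R\ge3$, and let
$\theta=1/(1-e^\delta/R)$. Put
\[
J=\Big\lceil\frac2\delta\ln\ln m\Big\rceil,\qquad
Q=\sum_{\ell=0}^JR^\ell,\qquad X=(2-\gamma)\ln m .
\]
Then $Q=(\ln m)^{O(1)}$, so $Q\le m/2$ for large $m$. Draw $x$ uniformly from
$[0,X]$, and set
\[
u=e^{-x}/Q,\qquad b=\min\{K,\lfloor e^x\rfloor\}.
\]
We use a single type $(b,y)$. For each \emph{level} $\ell=0,\dots,J$, it has
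$R^\ell$ roles with $y_j=ue^{-\delta\ell}$. This is a valid type because
$bQu\le1$. The costs and the number of voters do not depend on $x$, so $T$ is
independent of $x$.

Let $W=bu$, so that $\OPT\ge W$. Since $\lfloor e^x\rfloor\ge e^x/2$,
\begin{equation}\label{eq:W}
W\ge\frac1Q\min\Big\{Ke^{-X},\frac12\Big\}\ge\frac{m^{\gamma-1}}{4Q^2},
\qquad\text{and hence}\qquad \frac2m\le8Q^2m^{-\gamma}\,W .
\end{equation}

Each $T$-equivalence class is a union of consecutive levels. The class with the
largest mean is the one containing level $0$. Say that it consists of levels
$0,\dots,\ell^*$. It has at least $R^{\ell^*}$ roles, so
\[
A(T)\le\frac{W}{R^{\ell^*}}\sum_{\ell=0}^{\ell^*}R^\ell e^{-\delta\ell}
\le\theta We^{-\delta\ell^*}.
\]
If $\ell^*<J$, some threshold lies in
$(ue^{-\delta(\ell^*+1)},ue^{-\delta\ell^*}]$, which gives
$e^{-\delta\ell^*}\le e^\delta\hat u/u$. If $\ell^*=J$, then
$e^{-\delta\ell^*}\le1/\ln^2m$. Lemma~\ref{lem:hide} and \eqref{eq:W} now yield
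\begin{equation}\label{eq:main}
\E\Big[\frac{w(S)}{\OPT}\Big]
\le\theta e^\delta\,\E\Big[\frac{\hat u}{u}\Big]
+\frac{\theta}{\ln^2m}+8Q^2m^{-\gamma},
\end{equation}
where the expectations are over $x$, $\sigma$ and the choices of the rule.

It remains to bound $\E[\hat u/u]$. Fix $T$. For each $t\in T$, the values
$x\in[0,X]$ with $\hat u=t$ form an interval, of length $\lambda_t$ say. On this
interval $\hat u/u=Qte^x\le1$, so the integral of $\hat u/u$ over it is at most
$1-e^{-\lambda_t}$. The intervals are disjoint, so $\sum_t\lambda_t\le X$. By
concavity,
\[
\E\Big[\frac{\hat u}u\Big]\le\frac kX\big(1-e^{-X/k}\big)=\frac1{\varphi(X/k)} .
\]
The last two terms of \eqref{eq:main} are $o(1/\ln m)$, while
$\varphi(X/k)\le1+2\ln m$ for every $k$. Hence, for some $x$ and $\sigma$,
\[
\frac{\OPT}{\E[w(S)]}\ge(1-o(1))\frac{\varphi(X/k)}{\theta e^\delta}
\ge(1-o(1))\,\frac{1-\gamma/2}{\theta e^\delta}\,
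\varphi\!\left(\frac{2\ln m}k\right),
\]
where the last step uses \eqref{eq:phi}. Let $\gamma,\delta\to0$ and
$R\to\infty$.
\end{proof}

\subsection{An extension to thresholds chosen in rounds}
An organizer who can poll the voters $k$ times could locate the scale $u$ above
by binary search. However, a more varied electorate defeats every such search.

\begin{theorem}\label{thm:adaptive}
Let $k=o(\log m)$. Every rule that chooses $k$ thresholds one at a time, each
after seeing all earlier ballots, has distortion at least $(2-o(1))\ln m/k$.
\end{theorem}

The shifted grid rule attains this bound in one round. The proof is another
application of Lemma~\ref{lem:hide}, and is given in
Appendix~\ref{app:adaptive}.

\section{Voting based on fixed thresholds}\label{sec:fixed}
We now turn to thresholds that are chosen deterministically. Both of our rules
use a grid $T=\{r^{-1},\dots,r^{-k}\}$ with $r>1$. For this grid, every
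$v\in[0,1]$ satisfies
\begin{equation}\label{eq:fixed}
v\le r\hat v+r^{-k}.
\end{equation}
The two rules differ in how they deal with utilities below the last threshold.

\subsection{Outcomes chosen by lottery}
\begin{theorem}\label{thm:lot}
For all $m\ge2$ and $k\ge1$,
\[
\tfrac18\,m^{2/(k+2)}\le\Dl(m,k)\le3\,m^{2/(k+2)}.
\]
\end{theorem}

\begin{proof}
Let $r=m^{2/(k+2)}$. Then $r\le m$ and $r^{-k}=r^2/m^2$.

\emph{Upper bound.} Let $N=\lceil m/r\rceil$, and let $C$ be the set of projects
of cost at most $1/N$. The rule uses the grid $T$ and outputs each of the
following feasible sets with probability $1/3$:
\begin{enumerate}
\item the set $S_T$;
\item one uniformly random project;
\item a uniformly random subset of $C$ of size $\min\{N,|C|\}$.
\end{enumerate}
Their expected welfares are at least $\hat w(S^*)$, $1/m$ and $w(C)/r$,
respectively. The set $S^*\setminus C$ has at most $N-1<m/r$ projects. Applying
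\eqref{eq:fixed} to these projects,
\[
\OPT\le r\hat w(S^*)+\frac mr\cdot\frac{r^2}{m^2}+w(C)
=r\Big(\hat w(S^*)+\frac1m+\frac{w(C)}r\Big)\le3r\,\E[w(S)].
\]

\emph{Lower bound.} We may assume $r\ge8$. Take the costs of
Definition~\ref{def:hidden} with $Q=\lfloor r/2\rfloor$, and $K$ voters. Then
$Q\ge r/3$ and $K\ge m/(2r)$. The $k+1$ intervals $(r^{-s-1}/2,\,r^{-s}/2]$, for
$s=0,\dots,k$, are disjoint, so one of them contains no threshold. For this $s$,
use the single type
\[
u=r^{-s}/2,\qquad b=\min\{K,\lfloor r^s\rfloor\},\qquad y=(u,u/r,\dots,u/r).
\]
It is valid because $b\sum_jy_j\le\frac12(1+Q/r)\le1$. We have
\[
\OPT\ge W:=bu\ge\min\Big\{\frac{Kr^{-k}}2,\frac14\Big\}\ge\frac r{4m},
\]
so $2/m\le8W/r$. All roles are $T$-equivalent, so
$A(T)\le W(1/Q+1/r)\le4W/r$. By Lemma~\ref{lem:hide}, some $\sigma$ has
$\E[w(S)]\le8W/r$.
\end{proof}

\emph{Note:} For random thresholds we average the welfare over the draw of $T$.
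One could instead average the ratio $\OPT/\E[w(S)\mid T]$. Theorem~\ref{thm:lot}
settles that version too, for constant $k$. One of the $k+1$ intervals above is
free of thresholds with probability at least $1/(k+1)$. By Jensen's inequality,
the averaged ratio is then at least $r/(8(k+1))$ for some $\sigma$.

\subsection{Deterministic outcomes}
A deterministic rule can be punished after its outcome is known. In particular,
it can no longer secure welfare $1/m$ by funding an expensive project.

\begin{theorem}\label{thm:det}
For all $m\ge2$ and $k\ge1$,
\[
\tfrac1{128}\,m^{2/k}\le\Dd(m,k)\le4\,m^{2/k}.
\]
\end{theorem}

\begin{proof}
\emph{Upper bound.} Use the grid with $r=(2m^2)^{1/k}$ and output $S_T$. By
\eqref{eq:fixed} and \eqref{eq:round},
\[
\OPT\le r\,w(S_T)+\frac1{2m}\le r\,w(S_T)+\frac{\OPT}2 .
\]
The distortion is therefore at most $2r\le4m^{2/k}$.

\emph{Lower bound.} Now let $r=m^{2/k}$. We may assume $r\ge128$, so that
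$m\ge12$. Let $K=\lfloor m/8\rfloor\ge m/16$. There are $2K$ cheap projects of
cost $1/K$, and $d=m-2K\ge m/2$ expensive projects of cost $1$. There are also
$d$ voters. We index both the voters and the expensive projects by $\mathbb Z_d$.

A threshold outside $(0,1]$ reveals nothing, so we may assume that all
thresholds lie in $(0,1]$. Let $\tau$ be the largest. The $k$ open intervals
$(\tau r^{-s},\tau r^{1-s})$, for $s=1,\dots,k$, are disjoint and avoid $\tau$.
One of them therefore contains no threshold. Write it as $(z/r,z)$, where
\[
\tau r/m^2\le z\le1 .
\]
A utility can be changed within $[z/r,z)$, or within $[\tau,1]$, without changing
any ballot.

\emph{Case 1: $z\ge8/m$.} Let $b=\lceil3/z\rceil$, so that
$3\le b\le4/z\le d$. Voter $i$ has utility $1/b\in[z/4,z/3]$ for each of the
expensive projects $i+1,\dots,i+b$, and $0$ for all other projects. If the rule
funds no expensive project, its welfare is $0$.

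Otherwise it funds a single expensive project $a$. For each of the $b$ supporters
of $a$, lower her utility for $a$ to $z/r$, and add the difference to another
project that she supports. That utility stays below $2/b<z$, so the ballots are
unchanged. Now $w(a)=bz/(rd)\le4/(rd)$, while some expensive project has welfare
at least $1/d$. The ratio is at least $r/4$.

\emph{Case 2: $z<8/m$.} Let $H$ be any set of $K$ cheap projects. Every voter has
utility $z/2$ for each project in $H$, and $z/r$ for each other cheap project.
This leaves her $\rho=1-Kz(1/2+1/r)>0$. Voter $i$ has utility $\rho/2$ for each of
the expensive projects $i$ and $i+1$, and $0$ for the rest. The ballots do not
depend on $H$, and
\[
\OPT\ge w(H)=\frac{Kz}2\ge\frac{\tau r}{32m}.
\]
If the rule funds only cheap projects, it funds at most $K$ of them. Choose $H$
disjoint from these. The welfare is at most $Kz/r$, so the ratio is at least
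$r/2$.

Otherwise the rule funds a single expensive project $a$. If $\rho/2>\tau$, lower
the utility for $a$ of its two supporters to $\tau$, and add the difference to
the other expensive project that each of them supports. The changed utilities
stay in $[\tau,1]$, so the ballots are unchanged. Whether or not we made this
change, we now have $w(a)\le2\tau/d\le4\tau/m$. The ratio is at least $r/128$.
\end{proof}

\section{Voting based on knapsack ballots}\label{sec:knap}
We finally consider deterministic rules for knapsack ballots. Call a feasible set
\emph{maximal} if no project can be added to it within the budget.

\begin{definition}[Plurality of completions]
\begin{itemize}
\item[]
\item Extend each ballot to a maximal feasible set, in any fixed way.
\item Output a set that occurs most often among these extensions.
\end{itemize}
\end{definition}

This rule loses welfare for two reasons. There may be many maximal sets, and a
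voter's favorite set may carry little of her utility. We show that the two losses
cannot both be large for the same costs.

\begin{theorem}\label{thm:knap}
Plurality of completions has distortion at most $30\cdot2^m/\sqrt m$. Every
deterministic rule for knapsack ballots has distortion at least
$\frac12\big(\binom m{\lfloor m/2\rfloor}-1\big)=\Omega(2^m/\sqrt m)$.
\end{theorem}

\begin{proof}
Let $\Gamma=c(P)$, and let $M$ be the number of maximal feasible sets. Starting
from singletons, merge two sets whenever their union is feasible. At the end, at
most one set costs $1/2$ or less, so $P$ is partitioned into at most $2\Gamma+1$
feasible sets. Each voter's ballot is therefore worth at least $1/(2\Gamma+1)$ to
her. The output contains the ballots of at least $n/M$ voters, and $\OPT\le1$.
The distortion is thus at most $M(2\Gamma+1)$.

To bound $M$, let $H$ be the set of the $\lceil m/2\rceil$ most costly projects,
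so that $c(H)\ge\Gamma/2$. For $x\in[0,1]$ we have
$1+e^{-x}\le2(1-x/4)\le2e^{-x/4}$. Hence the number of feasible subsets of $H$ is
at most
\[
\sum_{B\subseteq H}e^{1-c(B)}=e\prod_{a\in H}\big(1+e^{-c(a)}\big)
\le e\,2^{|H|}e^{-\Gamma/8}.
\]
The maximal feasible sets that have a given intersection with $H$ form an
antichain on the other $j=\lfloor m/2\rfloor$ projects. By Sperner's theorem
\citep{sperner}, such an antichain has at most
$\binom j{\lfloor j/2\rfloor}\le2^j/\sqrt j$ members. Since $j\ge m/3$ and
$(2\Gamma+1)e^{-\Gamma/8}\le6.3$ for all $\Gamma\ge0$,
\[
M(2\Gamma+1)\le e\,(2\Gamma+1)e^{-\Gamma/8}\,\frac{2^m}{\sqrt j}
\le30\,\frac{2^m}{\sqrt m}.
\]

The lower bound is due to \citet{benade}, and we include a proof for
completeness. Let every project cost $1/j$. Take $N=\binom mj$ voters, one
reporting each set of $j$ projects. The output is contained in one of these sets,
say $S$. Every voter puts all her utility on one project of her ballot, chosen
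outside $S$ whenever possible. Then $w(S)=1/N$. The at most $j+1$ projects outside
$S$ have total welfare $1-1/N$, and the best $j$ of them have at least half of
it. The ratio is at least $(N-1)/2$.
\end{proof}

\section{Conclusions and open questions}
We have determined the optimal distortion of threshold ballots for every number
of thresholds, and of deterministic rules for knapsack ballots. With one
threshold, randomizing the outcome improves the guarantee from $\Theta(m^2)$ to
$\Theta(m^{2/3})$. Randomizing the threshold improves it to $(2+o(1))\ln m$, and
a random outcome then adds nothing to the leading term.

Several questions remain. We do not know the leading constants in
Theorems~\ref{thm:lot}, \ref{thm:det} and~\ref{thm:knap}, or whether adaptivity
helps when $k$ is proportional to $\log m$. It would also be interesting to find
the optimal distortion as a function of the number of voters when each voter is
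given her own threshold.

\appendix
\section*{APPENDIX}
\setcounter{section}{1}

\subsection{Proof of Theorem~\ref{thm:adaptive}}\label{app:adaptive}
We build a hidden group election in which the best group draws an equal share of
its welfare from every scale. For each way of placing $k$ thresholds, we add many
copies of this group with the utilities rounded down to those thresholds.

Fix $\gamma\in(0,1)$ and a rational $q>1$, and let
$L=\lfloor(2-\gamma)\ln m/\ln q\rfloor$. A \emph{pattern} is a set
$\Pi\subseteq\{1,\dots,L\}$ of size at most $k$. There is one \emph{top} role,
and there are $L^2$ \emph{decoy} roles for each pattern. Since $k=o(L)$, the
number of roles satisfies
\[
Q\le1+L^2(eL/k)^k=m^{o(1)}.
\]

For $\ell=1,\dots,L$, let $u_\ell=q^{-\ell}/Q$ and
$b_\ell=\min\{K,\lfloor q^\ell\rfloor\}$. Type $\ell$ has $b=b_\ell$ and gives
the value $u_\ell$ to the top role. To a decoy with pattern $\Pi$ it gives the
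value $u_p$, where $p$ is the least element of $\Pi$ with $p\ge\ell$, or the
value $0$ if there is no such element. The type is valid because
$b_\ell Qu_\ell\le1$. Type $\ell$ appears in the list with frequency proportional
to $1/(b_\ell u_\ell)$, which is possible because these numbers are rational.

Let $W$ be the value of $W_j$ for the top role. Each type contributes $W/L$ to
it, and $\OPT\ge W$. Moreover,
\[
W\ge\min_\ell b_\ell u_\ell\ge\frac1Q\min\Big\{Kq^{-L},\frac12\Big\}
\ge\frac{m^{\gamma-1}}{4Q^2},
\]
so $2/m\le8Q^2m^{-\gamma}W$. For a decoy $j$ with pattern $\Pi$, a type $\ell$
that is rounded to $p\in\Pi$ contributes $q^{\ell-p}W/L$. Hence
\[
W_j\le\frac WL\sum_{p\in\Pi}\sum_{\ell\le p}q^{\ell-p}\le\beta W,
\qquad\text{where }\beta=\frac{kq}{(q-1)L}.
\]

Now let $T$ be any set of at most $k$ thresholds. For each $t\in T$ with
$t\le u_1$, let $p_t$ be the largest index $p\le L$ with $u_p\ge t$. Let $\Pi$ be
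the pattern formed by these indices. We claim that every decoy with pattern $\Pi$
is $T$-equivalent to the top role. Consider a type $\ell$ and a threshold
$t\in T$.
\begin{itemize}
\item If $u_\ell<t$, then the decoy's value is at most $u_\ell$, and so is also
below $t$.
\item If $u_\ell\ge t$, then $\ell\le p_t$. The decoy's value is therefore at
least $u_{p_t}\ge t$.
\end{itemize}
This proves the claim. The class of the top role thus has more than $L^2$
members, and every other role has $W_j\le\beta W$. Therefore
$A(T)\le(\beta+L^{-2})W$ for every $T$.

By Lemma~\ref{lem:hide}, some $\sigma$ satisfies
\[
\frac{\E[w(S)]}{\OPT}\le\beta+L^{-2}+8Q^2m^{-\gamma}=(1+o(1))\beta .
\]
The distortion is therefore at least
\[
(1-o(1))\,(2-\gamma)\,\frac{q-1}{q\ln q}\cdot\frac{\ln m}k .
\]
Let $\gamma\to0$ and $q\to1$. \qed

\end{document}
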